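\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{defprop}[prop]{Definition-Proposition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\Kat}{\mathrm{Kat}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\word}{\mathrm{word}}
\newcommand{\charge}{\mathrm{charge}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dt}{\widetilde{\delta}}
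\newcommand{\pib}{\overline{\pi}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Katabolizable tableaux and rigged configurations]
{A bijection between katabolizable tableaux\\ and rigged configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bijection of Kirillov, Schilling and Shimozono between
Littlewood--Richardson tableaux and rigged configurations requires a
sequence of rectangles. We remove this hypothesis. For every root ideal
$\Psi$ and every partition $\mu$, we show that the Kirillov--Reshetikhin
bijection carries the $\Psi$-katabolizable tableaux of content $\mu$,
preserving charge, onto the rigged configurations whose numbers of zero
labels obey explicit linear inequalities. On the way we obtain
quasi-particle expressions for all Catalan functions of partition weight,
including the $k$-Schur functions, and for all symmetric generalized
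Demazure characters of affine type $A$. We also give a bijection from
Littlewood--Richardson tableaux to rigged configurations for any dominant
sequence of partitions.
\end{abstract}

\maketitle

\section{Introduction}

Kirillov and Reshetikhin~\cite{KR} constructed a charge-preserving
bijection $\phi$ from column-strict tableaux to rigged configurations, and
so wrote the Kostka polynomials as sums of products of $q$-binomials.
Kirillov, Schilling and Shimozono~\cite{KSS} extended both results to
Littlewood--Richardson (LR) tableaux and the generalized Kostka polynomials
$K_{\la R}(q)$, where $R$ is a sequence of rectangles. Naoi~\cite{N} later
derived the formula from generalized Demazure modules.

The polynomials themselves do not need rectangles. Shimozono and
Weyman~\cite{SW} studied $K_{\la R}(q)$ for any dominant sequence of
partitions. Chen and Haiman~\cite{Ch} and Panyushev~\cite{P} attached
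polynomials $K^\Psi_{\la\mu}(q)$ to any root ideal $\Psi$. These are the
Schur coefficients of the Catalan functions, a family that contains the
$k$-Schur functions~\cite{BMPS}. Blasiak, Morse and Pun~\cite{BMP} proved
that for every partition $\mu$ they count katabolizable tableaux by charge.
On the side of rigged configurations less has been published.
Inequalities on the labels describe level-restricted paths~\cite{SS} and
unrestricted paths~\cite{DS}, but the tensor factors there are still
rectangles. The formulas of ref.~\cite{AKS} for non-rectangular highest
weights invert a Kostka matrix and have signs.

Here the theorem of ref.~\cite{KSS} is extended to all root ideals and all
partitions $\mu$. The main result is the Katabolism Theorem~\ref{thm kat}:
a tableau $T$ is katabolizable if and only if the numbers of zero labels in
$\phi(T)$ satisfy the inequalities~\eqref{ineq}. Theorem~\ref{thm QP} is the
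corresponding quasi-particle formula, and Theorem~\ref{thm LR} is a
bijection from LR tableaux for non-rectangular $R$.

In contrast to ref.~\cite{KSS}, the formula is proven first. It is then used
to turn inclusions of sets into equalities. Section~\ref{sec QP} contains the
definitions and statements. In Section~\ref{sec op} we prove an identity
which lowers the level of a product of affine Demazure operators. In
Section~\ref{sec proof} it is combined with the constant term method of
Di~Francesco and Kedem~\cite{DK1,DK2}, who treated rectangles, to give a
formula for generalized Demazure characters. The Restriction Theorem of
Section~\ref{sec res} says when the inequalities can be tested on a
subtableau. Section~\ref{sec kat} proves the Katabolism Theorem, and
Section~\ref{sec LR} treats LR tableaux. One computation is postponed to
Appendix~\ref{app}.

\section{Charge and quasi-particle representation of Catalan functions}
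\label{sec QP}

We write $[r]=\{1,\dots,r\}$ and $x_+=\max(x,0)$, and $\chi(\cdot)$ is $1$ or
$0$ according as its argument is true or false. Tableaux are column-strict
and drawn in the English way. The restriction of $T$ to the letters in $[r]$
is $T|_{[r]}$, Knuth equivalence is $\equiv$, and $P(w)$ is the Schensted
tableau of a word $w$. The unique tableau of shape and content $\kappa$ is
$Y(\kappa)$.

\subsection{Katabolizable tableaux}

Let $\mu$ be a partition with $N$ positive parts. A \emph{root ideal} is a
set $\Psi$ of pairs $1\le i<j\le N$ which, with $(i,j)$, contains all pairs
$(i',j')$ with $i'\le i$ and $j'\ge j$. An interval $[i,j]$ is a
\emph{clique} if $i=j$ or $(i,j)\notin\Psi$. Subintervals of cliques are
cliques. Let $[i,t(i)]$ be the longest clique starting at $i$; the function
$t$ is weakly increasing. With $\rho=(N-1,\dots,1,0)$ and $\la$ a partition
with at most $N$ parts, set
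\[
K^\Psi_{\la\mu}(q)=\sum_{v\in S_N}\mathrm{sgn}(v)\,
 \bigl[x^{v(\la+\rho)-\mu-\rho}\bigr]
 \prod_{(i,j)\in\Psi}\frac1{1-qx_i/x_j}.
\]
For longer $\la$ it is zero. The Catalan function is
$\sum_\la K^\Psi_{\la\mu}(q)s_\la$.

A sequence of partitions $R=(R_1,\dots,R_L)$ is \emph{dominant} if its
concatenation $\mu$ is a partition. It divides $[N]$ into $L$ blocks, and
$\Psi(R)$ consists of the pairs lying in different blocks. The polynomial
$K_{\la R}(q)=K^{\Psi(R)}_{\la\mu}(q)$ specializes at $q=1$ to the
coefficient $c^R_\la$ of $s_\la$ in $s_{R_1}\cdots s_{R_L}$~\cite{SW}. We
often write $R$ for the pair $(\Psi(R),\mu)$.

A \emph{tabloid} is a sequence $A=(A_1,\dots,A_N)$ of weakly increasing,
possibly empty, rows. Its word is $A_N\cdots A_1$. View a tableau $T$ of
content $\mu$ as a tabloid and do the following for $i=1,\dots,N$. Check that
all letters $i$ are in the top row, erase them, and move the top row to the
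bottom. Then replace the rows numbered $t(i)-i+1,\dots,N$ by the rows of the
$P$-tableau of their word. If every check succeeds, $T$ is
\emph{$\Psi$-katabolizable}. Let $\Kat(\la;\Psi,\mu)$ be the set of such
tableaux of shape $\la$. We use three facts from ref.~\cite{BMP}.
\begin{enumerate}
\item[(K1)] $K^\Psi_{\la\mu}(q)=\sum_{T\in\Kat(\la;\Psi,\mu)}q^{\charge(T)}$
\cite[Theorem 2.18]{BMP}.
\item[(K2)] If $\Psi\subset\Psi'$ then
$\Kat(\la;\Psi,\mu)\subset\Kat(\la;\Psi',\mu)$. Indeed, these tableaux
correspond to the highest weight elements of a DARK crystal
\cite[Section 2]{BMP}. Enlarging $\Psi$ inserts letters in the word defining
this crystal, which can only enlarge it.
\item[(K3)] For $\Psi(R)$ the definition unfolds into that of
ref.~\cite{SW}. Let $R_1$ have $r$ parts, and let $A$ be $T$ with the letters
in $[r]$ erased. Let $\cat(T)$ be $P(A_r\cdots A_1A_N\cdots A_{r+1})$ with $r$
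subtracted from each letter. Then $T$ is $R$-katabolizable if and only if
$T|_{[r]}=Y(R_1)$ and $\cat(T)$ is $(R_2,\dots,R_L)$-katabolizable.
\end{enumerate}

\subsection{Rigged configurations}

Let $\gamma$ be a sequence of positive integers with sum $|\la|$. A
\emph{configuration} is a sequence of partitions $\nu^{(1)},\nu^{(2)},\dots$
with $|\nu^{(n)}|=\sum_{j>n}\la_j$. Let $\nu^{(0)}$ be the decreasing
rearrangement of $\gamma$. Let $m_k^{(n)}=m_k(\nu^{(n)})$ be the number of
parts of $\nu^{(n)}$ equal to $k$. For $n\ge1$ put
\[
g^{(n)}_k=\sum_{l\ge k}\bigl(m^{(n-1)}_l-m^{(n)}_l\bigr),\qquad
P^{(n)}_k=\sum_{l=1}^k\bigl(g^{(n)}_l-g^{(n+1)}_l\bigr).
\]
The $P^{(n)}_k$ are the usual vacancy numbers. They satisfy $P_0^{(n)}=0$ and
\begin{equation}\label{second diff}
2P^{(n)}_k-P^{(n)}_{k-1}-P^{(n)}_{k+1}=m^{(n-1)}_k-2m^{(n)}_k+m^{(n+1)}_k.
\end{equation}
The parts of $\nu^{(n)}$, $n\ge1$, are called strings. A \emph{rigged
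configuration} $(\nu,J)$ is a configuration with all $P^{(n)}_k\ge0$, in which
the strings of length $k$ of $\nu^{(n)}$ carry a multiset of integer labels
from $[0,P^{(n)}_k]$. A string with label $P^{(n)}_k$ is \emph{singular}. The
set of rigged configurations is $\RC(\la;\gamma)$. With $|J|$ the sum of all
labels, the charge is
\[
c(\nu,J)=c(\nu)+|J|,\qquad c(\nu)=\sum_{k,n\ge1}\binom{g^{(n)}_k}2 .
\]

The involution $\theta$ replaces each label $x$ by $P^{(n)}_k-x$. For a part
$p$ of $\gamma$, the map $\delta_p$ is defined as follows. Put
$\ell^{(0)}=p$. For $n=1,2,\dots$ select in $\nu^{(n)}$ a singular string of
minimal length $\ell^{(n)}\ge\ell^{(n-1)}$. When there is none, stop and put
the remaining $\ell^{(n)}$ equal to $\infty$. Shorten the part $p$ and the
selected strings by one, make these strings singular, and keep the other
labels. The new vacancy numbers are
\begin{equation}\label{new vac}
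\overline P{}^{(n)}_k=P^{(n)}_k-\chi(\ell^{(n-1)}\le k<\ell^{(n)})
 +\chi(\ell^{(n)}\le k<\ell^{(n+1)}).
\end{equation}
The map $\dt_p=\theta\delta_p\theta$ selects strings with label $0$ in the
same way. They keep the label $0$, and every other label changes by the same
amount as its vacancy number.

Let $\phi$ be the bijection of ref.~\cite{KR} from the tableaux of shape
$\la$ and content $\gamma$ to $\RC(\la;\gamma)$. In the notation of
ref.~\cite{KSS} it is
$\overline\phi_{R^t}\circ\mathrm{tr}_{\mathrm{LR}}\circ\beta_R$, with $R$ a
sequence of single rows. The following properties are proven in
\cite[Sections 4, 5 and 7--9]{KSS}.
\begin{enumerate}
\item[(B1)] Erasing the rightmost copy of the largest letter of $T$
corresponds to $\delta_p$, where $p$ is the last part of $\gamma$.
\item[(B2)] Evacuation $T\mapsto T^\ev$ corresponds to $\theta$. Erasing the
corner letter $1$ and rectifying corresponds to $\dt_{\gamma_1}$.
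\item[(B3)] $\phi(\mathsf s_jT)=\phi(T)$, where $\mathsf s_j$ is the
automorphism of conjugation~\cite{LS} exchanging the multiplicities of $j$
and $j+1$.
\item[(B4)] $\charge(T)=c(\phi(T))$.
\end{enumerate}

\subsection{Admissibility}

Let $z^{(n)}_k$ be the number of strings of length $k$ and label $0$ in
$\nu^{(n)}$. For an integer sequence $\bn=(n_1,\dots,n_{\mu_1})$ and a clique
$C=[i,j]$ put
\[
h_\bn(C)=n_{\mu_i}+\sum_{\mu_j\le k<\mu_i}(n_k-n_{k+1})_+ .
\]

\begin{definition}\label{def adm}
A rigged configuration, of any content, is \emph{$(\Psi,\mu)$-admissible} if
\begin{equation}\label{ineq}
\sum_{k=1}^{\mu_1}z^{(n_k)}_k\ \ge\ \sum_{C\in\CC}\bigl(|C|-h_\bn(C)\bigr)
\end{equation}
for every sequence $\bn$ of positive integers and every family $\CC$ of
disjoint cliques. The set of admissible elements of $\RC(\la;\mu)$ is denoted
$\RC(\la;\Psi,\mu)$.
\end{definition}

Since $z^{(n)}_k=0$ for large $n$, admissibility depends only on the strings
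whose lengths lie in $[\mu_N,\mu_1]$.

\begin{thm}[Katabolism Theorem]\label{thm kat}
For every root ideal $\Psi$ and all partitions $\la$ and $\mu$ of the same
size, $\phi$ restricts to a charge-preserving bijection
\[
\Kat(\la;\Psi,\mu)\longrightarrow\RC(\la;\Psi,\mu).
\]
\end{thm}

\begin{thm}[Quasi-particle representation]\label{thm QP}
Under the same hypotheses
\begin{align*}
K^\Psi_{\la\mu}(q)&=\sum_{(\nu,J)\in\RC(\la;\Psi,\mu)}q^{c(\nu,J)}\\
&=\sum_{\nu,z}q^{c(\nu)}\prod_{k,n\ge1}q^{m^{(n)}_k-z^{(n)}_k}
 \qbin{P^{(n)}_k+m^{(n)}_k-z^{(n)}_k-1}{m^{(n)}_k-z^{(n)}_k}.
\end{align*}
The last sum is over the configurations with nonnegative vacancy numbers and
the arrays $0\le z^{(n)}_k\le m^{(n)}_k$ that satisfy \eqref{ineq}. A
$q$-binomial with lower entry $0$ equals $1$.
\end{thm}

The second expression follows from the first by summing over the positive
labels. For dominant $R$, let $\LR(\la;R)$ be the set of tableaux of shape
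$\la$ and content $\mu$ whose restriction to the $a$-th block rectifies to
shape $R_a$, for all $a$. It has $c^R_\la$ elements.

\begin{thm}\label{thm LR}
For every dominant sequence of partitions $R$, the algorithm of
Section~\ref{sec LR} is a bijection $\LR(\la;R)\to\RC(\la;R)$.
\end{thm}

\begin{ex}
Let each $R_a$ be a rectangle, of height $r_a$. Then \eqref{ineq} reduces to
$z^{(n)}_k\ge\sum(r_a-n)_+$, summed over the rectangles of width $k$.
Deleting these compulsory strings gives the rigged configurations of type
$(\la;R)$ of ref.~\cite{KSS}, with the same vacancy numbers. Up to the
transpose symmetry, Theorem~\ref{thm QP} is then \cite[Theorem 2.10]{KSS}.
\end{ex}

\begin{ex}
Let $R=((2),(2,1),(1))$ and $\la=(3,2,1)$. The only condition is
$z^{(1)}_1+z^{(1)}_2\ge1$. The only configuration that can be rigged is
$((2,1),(1))$, with $c(\nu)=1$, $P^{(1)}_1=P^{(1)}_2=1$ and $P^{(2)}_1=0$.
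One of its four riggings is excluded, so $K_{\la R}(q)=q+2q^2$. Of the four
tableaux, the one that is not katabolizable has rows $112$, $23$, $4$.
\end{ex}

\begin{rem}
The assumption that $\mu$ is a partition cannot simply be dropped. For
$\mu=(1,3)$, $\Psi=\{(1,2)\}$ and $\la=(2,2)$ the polynomial is $q-1$.
\end{rem}

In the proofs it is convenient to allow $n_k=0$.

\begin{lem}\label{lem zero}
Put $z^{(0)}_k=m_k(\mu)$. An admissible rigged configuration satisfies
\eqref{ineq} for all sequences $\bn$ of nonnegative integers.
\end{lem}
\begin{proof}
Suppose $n_k=0$. Replace each $C\in\CC$ by $C^+=\{i\in C:\mu_i>k\}$ and
$C^-=\{i\in C:\mu_i<k\}$, discarding empty sets. Since $n_k=0$ we have
$h_\bn(C^+)+h_\bn(C^-)\le h_\bn(C)$. So the right side of \eqref{ineq} drops
by at most $m_k(\mu)$, and it no longer involves $n_k$. Making $n_k$ large
lowers the left side by exactly $m_k(\mu)$. Now use induction on the number
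of zeros in $\bn$.
\end{proof}

\section{Operators on polynomials and maps on states}
\label{sec op}

In this section and the next, $N\ge1$ is arbitrary. In $\Z^N$, with its
standard basis $e_i$ and inner product, put $\alpha_n=e_n-e_{n+1}$ and
$\omega_n=e_1+\dots+e_n$. A vector is dominant if it is weakly decreasing,
and $\gamma^+$ is the dominant rearrangement of $\gamma$. We write
$\beta\ge0$ if $\beta\in\sum_n\Z_{\ge0}\alpha_n$.

\subsection{Demazure operators and the quantum $Q$-system}

On $\LL=\mathbb Q(q)[x_1^{\pm1},\dots,x_N^{\pm1}]$ define
\[
\pi_if=\frac{x_if-x_{i+1}s_if}{x_i-x_{i+1}},\qquad
\tau_kf=x_1^k\,f(x_2,\dots,x_N,qx_1).
\]
The $\pi_i$ are idempotents obeying the braid relations, so $\pi_v$ is
defined for $v\in S_N$. Let $w_0$ be the longest element and $\Pi=\pi_{w_0}$.
For a word $w$ in the letters $s_1,\dots,s_{N-1},\tau$, let $D_k(w)$ be the
operator obtained by substituting $\pi_i$ for $s_i$ and $\tau_k$ for $\tau$.

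These operators lie in the algebra generated by the rational functions, the
permutations and the shifts $\mathsf t_i:x_i\mapsto qx_i$. An element of this
algebra is determined by its action on $\LL$. The automorphism $\mathsf g$
which fixes rational functions and permutations and sends $\mathsf t_i$ to
$x_i\mathsf t_i$ carries $D_k(w)$ to $D_{k+1}(w)$.

We quote two results. Let words act on $\Z^N$ from the left: $s_i$ sorts the
entries $i$ and $i+1$ into weakly increasing order, and
$\tau\gamma=(\gamma_N+1,\gamma_1,\dots,\gamma_{N-1})$. Then $\LL$ has a basis
$(E_\gamma)_{\gamma\in\Z^N}$ with
\begin{equation}\label{E}
E_0=1,\qquad D_1(w)E_\gamma=E_{w\gamma}.
\end{equation}
It consists of the level one Demazure characters, which up to normalization
are the nonsymmetric Macdonald polynomials at $t=0$~\cite{Sa}.

Second, on symmetric Laurent polynomials $\Pi\tau_k^n$ agrees, for
$0\le n\le N$, with
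\[
Q_{k,n}=\sum_{I\subset[N],\,|I|=n}\ \prod_{i\in I}x_i^k
 \prod_{i\in I,\,j\notin I}\frac{x_i}{x_i-x_j}\ \prod_{i\in I}\mathsf t_i .
\]
By ref.~\cite{DK2} these operators commute for fixed $k$, and, with
$Q_{k,N+1}=0$,
\begin{equation}\label{Qsys}
\begin{split}
Q_{k,n}Q_{k+1,m}&=q^{\min(n,m)}Q_{k+1,m}Q_{k,n},\\
q^nQ_{k+1,n}Q_{k-1,n}&=Q_{k,n}^2-Q_{k,n-1}Q_{k,n+1}.
\end{split}
\end{equation}

Let $V$ be the space of formal series in $x$ supported on finite unions of
cones $\{\gamma-\beta:\beta\ge0\}$. Expanding its coefficients, $Q_{k,n}$
acts on $V$. For $k\ge0$ it sends $x^\gamma$ to
$q^{(\omega_n,\gamma)}x^{\gamma+k\omega_n}$ plus lower terms, so it is
invertible. For $b\in\Z^N$ put $Q_k^b=\prod_nQ_{k,n}^{b_n-b_{n+1}}$, where
$b_{N+1}=0$. Then $Q_k^aQ_{k+1}^b=q^{(a,b)}Q_{k+1}^bQ_k^a$. Put
\[
y_{k,n}=Q_k^{-\alpha_n}\quad(1\le n<N),\qquad
W_b=Q_1^b\,1=q^{\sum_i\binom{b_i}2}x^b+\text{lower terms}.
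\]
For $k\ge1$, power series in the $y_{k,n}$ converge on $V$. Each element of
$V$ is uniquely a series in the $W_b$. Since $Q_0^a1=1$ we have
$Q_0^aW_b=q^{(a,b)}W_b$. By \eqref{E}, $\Pi E_\gamma=W_{\gamma^+}$, so the
$W_b$ with $b$ dominant form a basis of the symmetric Laurent polynomials.

Let $u_n$ be the permutation with one-line notation
$(N-n+1,\dots,N,1,\dots,N-n)$.

\begin{lem}\label{lem kill}
If $\gamma_i>\gamma_{i+1}$ and $n=N-i$, then $\pi_{u_n}\tau_0^nE_\gamma=0$.
\end{lem}
\begin{proof}
The operators $\pib_j=\pi_j-1=x_{j+1}\pi_jx_j^{-1}$ obey the braid relations.
Applying the last identity along a reduced word of $u_n$ gives
$\pib_{u_n}=x_{N-n+1}\cdots x_N\,\pi_{u_n}(x_1\cdots x_n)^{-1}$. Also
$\tau_1^n=x_1\cdots x_n\tau_0^n$. So we must show $\pib_{u_n}E_\eta=0$ for
$\eta=\tau^n\gamma$.

Now $\eta_1=\gamma_{i+1}+1\le\gamma_i=\eta_N$. Hence
$E_\eta=\pi_vE_{\eta^+}$ for some $v$ with $v^{-1}(1)>v^{-1}(N)$, and a
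reduced word of $v$ must contain $s_n$. For $j\ne n$ one has
$\pib_{u_n}\pi_j=\pi_{u_n(j)}\pib_{u_n}$, while $\pib_{u_n}\pi_n=0$. Moving
$\pib_{u_n}$ up to the first $\pi_n$ in $\pi_v$ gives zero.
\end{proof}

\subsection{States}

A \emph{state} is a pair $S=(a,\sigma)\in\Z^N\times S_N$, and $o=(0,\id)$.
Words act on states from the right. The letter $s_i$ sorts the entries
$\sigma(i),\sigma(i+1)$ into increasing order. The letter $\tau$ adds
$e_{\sigma(1)}$ to $a$ and replaces $\sigma$ by
$(\sigma(2),\dots,\sigma(N),\sigma(1))$. This is the action that belongs to
the semi-infinite Bruhat order. It commutes with translations of $a$.

The \emph{rank function} of $\sigma$ is
$r_\sigma(n,j)=|\{i\le j:\sigma(i)\le n\}|$ for $0\le n,j\le N$. The
\emph{height function} of $S$ is $S(n,j)=(a,\omega_n)+r_\sigma(n,j)$,
extended to $j\in\Z$ by $S(n,j+N)=S(n,j)+n$. Its steps in $j$ are $0$ or $1$.
We have
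\begin{equation}\label{height}
\begin{split}
(S\tau)(n,j)&=S(n,j+1),\\
(Ss_i)(n,j)&=\min\bigl(S(n,j-1)+1,\,S(n,j+1)\bigr)
 \quad\text{if $j\equiv i \bmod N$},
\end{split}
\end{equation}
and $s_i$ does not change the other values.

For $\gamma\in\Z^N$ let $\sigma_\gamma$ number the entries of $\gamma$ from
largest to smallest, equal entries being numbered from right to left. Let
$G_\gamma$ be the height function of $(-\gamma^+,\sigma_\gamma)$. Define
$S*\gamma\in\Z^N$ by
\[
(S*\gamma,\omega_n)=\min_j\bigl(S(n,j)-G_\gamma(n,j)\bigr).
\]
Then
\begin{equation}\label{pairing}
o*\gamma=\gamma^+,\qquad (Sw)*\gamma=S*(w\gamma).
\end{equation}
The first equation holds since $r_\id$ is the largest rank function. For
$w=\tau$ the second follows from $G_{\tau\gamma}(n,j)=G_\gamma(n,j-1)$. The
letter $s_i$ raises $S$, and lowers $G_\gamma$, as far as possible at
$j\equiv i$. So for $w=s_i$ both sides are given by the minimum over
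$j\not\equiv i$.

\begin{defprop}\label{def T}
For $k\ge0$ there are unique linear maps $\TT_k(S):\LL\to V$ such that
\[
\TT_k(o)=\Pi,\quad \TT_k(a+b,\sigma)=Q_k^b\,\TT_k(a,\sigma),\quad
\TT_k(Sw)=\TT_k(S)D_k(w).
\]
They have the following properties.
\begin{enumerate}
\item $\TT_k(\rho,\sigma)=\Pi D_k(w)$ for a word $w$ depending only on
$\sigma$. In particular, for dominant $\La$ the values of
$\TT_k(\La+\rho,\sigma)$ are symmetric Laurent polynomials.
\item $\TT_1(S)E_\gamma=W_{S*\gamma}$.
\item $\TT_0(0,\sigma)E_\gamma=\chi(r_{\sigma_\gamma}\le r_\sigma)\,W_{\gamma^+}$.
\end{enumerate}
\end{defprop}
\begin{proof}
By \eqref{E} and \eqref{pairing}, $\Pi D_1(w)E_\gamma=W_{(ow)*\gamma}$. So
$\Pi D_1(w)$ depends only on the state $ow$. Applying powers of $\mathsf g$,
the same holds for $\Pi D_k(w)$. For a partition $b$, the formula
$Q_{k,n}\Pi=\Pi\tau_k^n\Pi$ provides a word $w_b$ with $ow_b=(b,\id)$ and
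$\Pi D_k(w_b)=Q_k^b\Pi$. Hence, if $ow=(a',\sigma)$, the map
$Q_k^{a-a'}\Pi D_k(w)$ depends only on $(a,\sigma)$. We call it
$\TT_k(a,\sigma)$.

It remains to reach $(\rho,\sigma)$ from $o$. Letters $s_i$ turn
$(n,\dots,N,n-1,\dots,1)$ into $(n,\dots,1,n+1,\dots,N)$. Then $\tau^n$ adds
$\omega_n$ to $a$ and gives $(n+1,\dots,N,n,\dots,1)$. Doing this for
$n=1,\dots,N-1$ leads from $o$ to $(\rho,w_0)$, and letters $s_i$ lead from
there to any $(\rho,\sigma)$. This proves existence, uniqueness, (1) and (2).

For (3) let first $\sigma=w_0$. The condition
$r_{\sigma_\gamma}\le r_{w_0}$ says that $\gamma$ is weakly increasing. In
that case $E_\gamma=\Pi E_\gamma$, and $\TT_0(0,w_0)\Pi=\Pi$ gives the claim.
Otherwise use Lemma~\ref{lem kill} and
\[
\TT_0(0,w_0)\,\pi_{u_n}\tau_0^n=\TT_0(\omega_n,w_0)=Q_{0,n}\TT_0(0,w_0).
\]
In general $(0,\sigma)=(0,w_0)w$ for a word $w$ without $\tau$. The condition
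in (3) is equivalent to $(0,\sigma)*\gamma=\gamma^+$. So \eqref{pairing}
reduces the claim to that for $w_0$ and $w\gamma$.
\end{proof}

\subsection{Lowering the level}

Let $\zeta=(\zeta_1,\dots,\zeta_{N-1})$ be nonnegative integers, and put
$\zeta_0=\zeta_N=0$. The next construction is modelled on the curve
neighborhoods of ref.~\cite{BM}. Its proof is the usual argument that Monge
matrices are closed under min-plus products; compare ref.~\cite{Ti}.

\begin{defprop}\label{def Gamma}
There is a permutation $\Gamma_\zeta\sigma$ with rank function
\[
r'(m,j)=\min_{0\le n\le N}\bigl(r_\sigma(n,j)+\zeta_n+(m-n)_+\bigr).
\]
A rank function $r$ satisfies $r\le r'$ if and only if
$r(n,j)\le r_\sigma(n,j)+\zeta_n$ for all $n$ and $j$.
\end{defprop}
\begin{proof}
Every rank function satisfies $r(m,j)\le r(n,j)+(m-n)_+$, which gives the
last assertion. Hence $r_\sigma(m,j)\le r'(m,j)\le\min(m,j)$, the upper bound
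coming from $n=0$ and $n=N$. So $r'$ has the boundary values of a rank
function, and it remains to show
\[
r'(m+1,j+1)+r'(m,j)\ge r'(m+1,j)+r'(m,j+1).
\]
Let the two minima on the left be attained at $n'$ and $n''$. If $n'\ge n''$,
bound the two terms on the right using $n'$ and $n''$ respectively; the
inequality follows since $r_\sigma(n,j+1)-r_\sigma(n,j)$ increases weakly
with $n$. If $n'<n''$, use $n''$ and $n'$; it follows from
$\chi(m\ge n')\ge\chi(m\ge n'')$.
\end{proof}

\begin{prop}\label{prop lower}
For $k\ge1$,
\[
\TT_k(0,\sigma)=\sum_{\zeta\in\Z_{\ge0}^{N-1}}\ \prod_{n=1}^{N-1}
 (1-y_{k,n})\,y_{k,n}^{\zeta_n}\ \TT_{k-1}(0,\Gamma_\zeta\sigma).
\]
\end{prop}
\begin{proof}
Let $k=1$ and apply both sides to $E_\gamma$. Put
$d_n=\max_j(r_{\sigma_\gamma}(n,j)-r_\sigma(n,j))\ge0$. By
Definition-Proposition~\ref{def T}(2) the left side gives
$\prod_ny_{1,n}^{d_n}W_{\gamma^+}$. By
Definition-Propositions~\ref{def T}(3) and~\ref{def Gamma},
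$\TT_0(0,\Gamma_\zeta\sigma)E_\gamma$ equals $W_{\gamma^+}$ if all
$\zeta_n\ge d_n$, and zero otherwise. Summing the geometric series gives the
same result.

Now $\Gamma_\zeta\sigma$ depends only on the numbers $\min(\zeta_n,N)$. So
the right side is a finite combination of maps $\TT_{k-1}(0,\sigma')$, whose
coefficients are polynomials in the $y_{k,n}$ of a form independent of $k$.
Multiply the identity on the left by $Q_{k-1}^\rho Q_k^{m\rho}$ with $m$
large, and on the right side commute $Q_{k-1}^\rho$ up to $\TT_{k-1}$. By
Definition-Proposition~\ref{def T}(1) the result is an equivalent identity
without inverses. The automorphism $\mathsf g$ carries this identity for $k$
to the one for $k+1$.
\end{proof}

\section{Proof of the quasi-particle representation}
\label{sec proof}

\subsection{Generalized Demazure characters}

Let $\bw=(w_K,\dots,w_1)$ be any sequence of words, and set
\[
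X_\bw=\Pi\,D_K(w_K)\cdots D_1(w_1)\,1 .
\]
Let $\mu$ be the partition for which $m_k(\mu)$ is the number of letters
$\tau$ in $w_k$. Let $\la$ be a partition of $|\mu|$ with at most $N$ parts,
and let $(\nu,J)\in\RC(\la;\mu)$. Starting with $\sigma=\id$, do the
following for $k=K,\dots,1$.
\begin{enumerate}
\item Compute $(a,\sigma')=(0,\sigma)w_k$.
\item Check that $\zeta_n:=z^{(n)}_k-(a_{n+1}+\dots+a_N)\ge0$ for $1\le n<N$.
\item Replace $\sigma$ by $\Gamma_\zeta\sigma'$.
\end{enumerate}
Call $(\nu,J)$ \emph{$\bw$-admissible} if all checks succeed. As
$\Gamma_\zeta\id=\id$, we may increase $K$ by adding empty words.

\begin{thm}\label{thm Dem}
The coefficient of $s_\la$ in $X_\bw$ is $\sum q^{c(\nu,J)}$, summed over the
$\bw$-admissible $(\nu,J)\in\RC(\la;\mu)$.
\end{thm}

\begin{rem}
At level $k$ the Demazure operator of the affine node is
$\tau_k\pi_{N-1}\tau_k^{-1}$. Multiplication by the exponential of the $i$-th
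fundamental weight, from level $k-1$ to level $k$, is
$\tau_k^i\tau_{k-1}^{-i}$. On homogeneous polynomials $\tau_k^N$ is
multiplication by a monomial in $q$ and $x_1\cdots x_N$. Up to such a
monomial, therefore, every symmetric generalized Demazure
character~\cite{LLM} of $\widehat{\mathfrak{sl}}_N$ is some $X_\bw$. In this
generality we prove only the character formula. The image of $\phi$ is
identified for root ideals.
\end{rem}

Given $(\Psi,\mu)$, let $N$ be the number of parts of $\mu$. Let $w_k$ be the
concatenation, in increasing order of $i$, of the words
\begin{equation}\label{row word}
\tau\,s_{N-1}s_{N-2}\cdots s_{t(i)-i+1}
\end{equation}
for the indices $i$ with $\mu_i=k$. By \cite[Theorem 2.3]{BMP},
$X_\bw=\sum_\la K^\Psi_{\la\mu}(q)s_\la$. So Theorem~\ref{thm QP} follows
from Theorem~\ref{thm Dem} and the next proposition, which is proven in
Appendix~\ref{app}.

\begin{prop}\label{prop words}
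For these words, an element of $\RC(\la;\mu)$ is $\bw$-admissible if and only
if it is $(\Psi,\mu)$-admissible.
\end{prop}

\subsection{A constant term}

For $f\in V$ let $\langle f\rangle$ be the constant term of $\Delta f$, where
$\Delta=\prod_{i<j}(x_i-x_j)$. Put $\epsilon(u)=\sum_iu_i(u_i+1)/2$. The
following lemma adapts the method of refs.~\cite{DK1,DK2}.

\begin{lem}\label{lem CT}
Let $f$ be a symmetric Laurent polynomial.
\begin{enumerate}
\item $\langle W_b\rangle=q^{\epsilon(\rho)}\chi(b=-\rho)$.
\item If $k\ge1$ and $\La$ is not dominant, then
$\langle Q_k^{-\La-\rho}f\rangle=0$.
\item For large $K$, $\langle Q_{K+1}^{-\la-\rho}Q_K^{\la+\rho}f\rangle$ is
$q^{\epsilon(\la+\rho)}$ times the coefficient of $s_\la$ in $f$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $|I|=n$, the polynomial
$\Delta\prod_{i\in I,j\notin I}x_i/(x_i-x_j)$ is homogeneous of degree
$(\omega_n,\rho)$ in the variables $x_i$, $i\in I$. These polynomials sum to
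$\Delta$. Hence
$\langle Q_{0,n}F\rangle=q^{-(\omega_n,\rho)}\langle F\rangle$ for all
$F\in V$. Comparing eigenvalues, $\langle W_b\rangle=0$ unless $b=-\rho$.
Finally $\langle W_{-\rho}\rangle$ is the leading coefficient of $W_{-\rho}$.

(2) Consider the operators on $V$ of the form
\[
W_b\mapsto\sum_{\beta\ge0}p_\beta(q^{b_1},\dots,q^{b_N})\,W_{b+\eta-\beta},
\]
where $\eta$ is fixed, the $p_\beta$ are Laurent polynomials and $p_0$ is a
nonzero monomial. They form a group. It contains $Q_{0,n}$ and $Q_{1,n}$. By
\eqref{Qsys} and induction it contains each $Q_{k,n}$, with $\eta=k\omega_n$.

Choose $m<N$ with $(-\La-\rho,\alpha_m)\ge0$. Let $V_m$ consist of the series
in those $W_b$ with $(b,\alpha_m)\ge0$. We claim that every $Q_{k,n}$
preserves $V_m$. Fix $\beta$ and $d\ge0$ with
$d+(k\omega_n-\beta,\alpha_m)<0$. Since $Q_{k,n}$ preserves the symmetric
Laurent polynomials, its coefficient $p_\beta$ vanishes for all dominant $b$
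with $(b,\alpha_m)=d$. Being a Laurent polynomial, it vanishes for all $b$
with $(b,\alpha_m)=d$. This proves the claim.

For $n\ne m$ the leading term of $Q_{k,n}$ is bijective on $V_m$, so
$Q_{k,n}^{-1}$ also preserves $V_m$. Thus $Q_k^{-\La-\rho}f\in V_m$, and
$\langle\cdot\rangle$ vanishes on $V_m$ by (1).

(3) As $K\to\infty$, the operator $x^{-K\omega_n}Q_{K,n}$ converges to its
term with $I=[n]$. So $Q_{K+1,n}^{-1}Q_{K,n}$ converges to
$q^nx^{-\omega_n}$. The operators $q^{-\epsilon(u)}Q_{K+1}^{-u}Q_K^u$ are
multiplicative in $u$, and therefore converge to $x^{-u}$. Each coefficient
stabilizes in these limits. Finally $\langle x^{-\la-\rho}f\rangle$ is the
coefficient of $s_\la$ in $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm Dem}}

Put $f_k=D_k(w_k)\cdots D_1(w_1)1$ and
\[
Z_k(\La,\La';\sigma)=
\bigl\langle Q_{k+1}^{-\La-\rho}\,\TT_k(\La'+\rho,\sigma)f_k\bigr\rangle .
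\]
By Definition-Proposition~\ref{def T}(1) and Lemma~\ref{lem CT}(2), this
vanishes if $\La'$ is dominant and $\La$ is not. Since $\TT_0(S)1=1$, we have
$Z_0(\La,\La';\sigma)=q^{\epsilon(\rho)}\chi(\La=0)$. For large $K$, the
coefficient we seek is $q^{-\epsilon(\la+\rho)}Z_K(\la,\la;\id)$.

Let $k\ge1$ and let $\La$ be dominant. Put $u=\La+\rho$,
$p_n=(\La,\alpha_n)$ and $y_n=y_{k,n}$, with $y_N=0$. The operators
$M(b)=q^{-(b,b)}Q_k^{-2b}Q_{k-1}^b$ are multiplicative in $b$, and
$M(b)y_n=q^{-(b,\alpha_n)}y_nM(b)$ for $n<N$. The relations \eqref{Qsys} give
$Q_{k+1,n}^{-1}=(1-q^{-1}y_n)^{-1}M(\omega_n)$. Therefore
\begin{equation}\label{inverse}
Q_{k+1}^{-u}=\prod_{n<N}\prod_{j=1}^{p_n+1}(1-q^{-j}y_n)^{-1}\ M(u).
\end{equation}

Let $(a,\sigma')=(0,\sigma)w_k$ and $v=\La'+\rho+a$. Then
$\TT_k(\La'+\rho,\sigma)f_k=Q_k^v\,\TT_k(0,\sigma')f_{k-1}$. Insert
Proposition~\ref{prop lower} and \eqref{inverse}, and move $M(u)$ to the
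right. The factor $1-y_n$ becomes $1-q^{-p_n-1}y_n$ and cancels the factor
$j=p_n+1$ of \eqref{inverse}. We find that
$Q_{k+1}^{-u}Q_k^v\,\TT_k(0,\sigma')$ equals
\[
q^{(u,v-u)}\sum_\zeta\prod_{n<N}
 \frac{(q^{-p_n-1}y_n)^{\zeta_n}}{\prod_{j=1}^{p_n}(1-q^{-j}y_n)}\
 Q_k^{v-2u}\,\TT_{k-1}(u,\Gamma_\zeta\sigma').
\]
Expand the denominators, and read each factor $q^{-j}y_n$ as a string of
length $k$ in $\nu^{(n)}$ with label $p_n+1-j$. Every multiset of labels from
$[0,p_n]$ then occurs once, and $\zeta_n$ is its number of zeros.

Adjoin $d_n=a_{n+1}+\dots+a_N$ further strings with label $0$. We obtain
exactly the collections $J_k$ of labelled strings of length $k$ that pass
check (2) in the definition of $\bw$-admissibility. Since
$a=m_k(\mu)e_1-\sum_nd_n\alpha_n$, the outcome is
\begin{gather*}
Z_k(\La,\La';\sigma)=\sum_{J_k}q^{(\La+\rho,\La-\La'')+|J_k|}\,
 Z_{k-1}(\La'',\La;\Gamma_\zeta\sigma'),\\
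\La''=2\La-\La'-m_k(\mu)e_1+\sum_{n<N}m^{(n)}_k\alpha_n .
\end{gather*}
Only finitely many terms are nonzero, and they have $\La''$ dominant.

Iterate from $\La_{K+1}=\La_K=\la$, and call the successive weights
$\La_{K-1},\dots,\La_0$. The $n$-th entry of $\La_k-\La_{k-1}$ is
$g^{(n)}_k$. So the final condition $\La_0=0$ is the size constraint on
$\nu$, and then $(\La_k,\alpha_n)=P^{(n)}_k$ for $n<N$. The vacancy numbers
with $n\ge N$ are automatically nonnegative. Hence the surviving terms are
the $\bw$-admissible rigged configurations. The exponent of $q$ is
\begin{align*}
&\epsilon(\rho)+|J|+\sum_k(\La_k+\rho,\La_k-\La_{k-1})\\
&\qquad=\epsilon(\rho)+|J|+(\rho,\la)+\tfrac12(\la,\la)
 +\tfrac12\sum_{k,n}\bigl(g^{(n)}_k\bigr)^2
 =\epsilon(\la+\rho)+c(\nu,J),
\end{align*}
because $\sum_{k,n}g_k^{(n)}=|\la|$. \qed

\section{Restriction Theorem}
\label{sec res}

We return to the notation of Section~\ref{sec QP}. Like several arguments in
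ref.~\cite{KSS}, the next proof rests on the convexity expressed by
\eqref{second diff}.

\begin{lem}\label{lem delta}
Let $p$ be a part of $\gamma$, and suppose that $\mu$ is contained in the
multiset of the other parts. If $(\nu,J)\in\RC(\la;\gamma)$ is
$(\Psi,\mu)$-admissible, then so is $\delta_p(\nu,J)$.
\end{lem}
\begin{proof}
Let $z$ and $\bar z$ count the zero labels before and after $\delta_p$, with
$z^{(0)}_k=\bar z^{(0)}_k=m_k(\mu)$. Fix $\CC$. For nonnegative $\bn$, let
$F_j(\bn)$ be the left side of \eqref{ineq} minus the right side, computed
with $\bar z^{(n)}$ for $n\le j$ and with $z^{(n)}$ for $n>j$. By
Lemma~\ref{lem zero}, $F_0\ge0$. We show by induction that $F_j\ge0$ for all
$j$.

Suppose that $F_{j-1}\ge0$ and $F_j(\bn)<0$. Put $k=\ell^{(j)}$, write $P_l$
for $P^{(j)}_l$, and set $n_0=n_{\mu_1+1}=0$. In passing from $z^{(j)}$ to
$\bar z^{(j)}$, the entry $k$ drops by one if $P_k=0$, and the entry $k-1$
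rises by one if $\overline P_{k-1}=0$. Nothing else changes. Hence
\[
n_k=j,\quad P_k=0,\quad F_{j-1}(\bn)=0,\quad
\chi(n_{k-1}=j)\le\overline P_{k-1}.
\]
Let $k'\ge k$ be maximal such that $n_l=j$ and $P_l=0$ for all $l\in[k,k']$.
Then $\chi(n_{k'+1}=j)\le P_{k'+1}$. Let $\bn^\pm$ be obtained from $\bn$ by
adding $\pm1$ on $[k,k']$. We estimate
\[
\Sigma=F_{j-1}(\bn^+)+F_{j-1}(\bn^-)-2F_{j-1}(\bn),
\]
which is nonnegative by assumption. For $l\in[k,k']$ we have
\[
z^{(j)}_l=m^{(j)}_l,\qquad z^{(j+1)}_l\le m^{(j+1)}_l,\qquad
\bar z^{(j-1)}_l\le m^{(j-1)}_l-\chi(l=\ell^{(j-1)}).
\]
By \eqref{second diff} and \eqref{new vac}, the zero labels contribute to
$\Sigma$ at most
\[
-P_{k-1}-P_{k'+1}-\chi(\ell^{(j-1)}=k)=-1-\overline P_{k-1}-P_{k'+1}.
\]
As the cliques are disjoint, each term $(n_l-n_{l+1})_+$ occurs at most once
in $\sum_Ch_\bn(C)$. So this sum contributes at most
$\chi(n_{k-1}=j)+\chi(n_{k'+1}=j)$. Altogether $\Sigma\le-1$, a
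contradiction.
\end{proof}

\begin{thm}[Restriction Theorem]\label{thm res}
Let $R$ be a dominant sequence whose concatenation $\mu$ has $r$ parts. Let
$U$ be a tableau whose content begins with a rearrangement of $\mu$. Suppose
that the remaining entries of the content are all $\le\mu_r$, or are all
$\ge\mu_1$.
\begin{enumerate}
\item $\phi(U)$ is $R$-admissible if and only if $\phi(U|_{[r]})$ is.
\item If $R=(\mu)$, this happens if and only if $U|_{[r]}$ has shape $\mu$.
\end{enumerate}
\end{thm}
\begin{proof}
By (B1) and Lemma~\ref{lem delta}, admissibility of $\phi(U)$ implies that of
$\phi(U|_{[r]})$. For the converse, fix the shape $\la$ and the content of
$U$ and count. Adjoin the remaining entries of the content to $R$ as one-row
partitions, so as to form a dominant sequence $R'$.

A clique of size one has $|C|-h_\bn(C)\le0$. So $R'$-admissibility is the
same as $R$-admissibility, and by Theorem~\ref{thm QP} there are
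$c^{R'}_\la$ tableaux with $\phi(U)$ admissible. By Theorem~\ref{thm QP} for
$R$ and the Pieri rule, there are also $c^{R'}_\la$ tableaux with
$\phi(U|_{[r]})$ admissible. This proves (1).

By Theorem~\ref{thm QP}, $\RC(\kappa;(\mu))$ has $\chi(\kappa=\mu)$ elements.
Since $\RC(\mu;\mu)$ is a singleton, (2) follows.
\end{proof}

\section{Katabolism Theorem}
\label{sec kat}

Let $T$ have content $\mu$, and suppose that $T|_{[r]}=Y(\kappa)$, where
$\kappa=(\mu_1,\dots,\mu_r)$. Let $T^M$ be the tableau obtained by inserting
$M$ letters $j$ at the start of row $j$, for each $j\le r$. We relate both
$\cat(T)$ and $T$ to $T^M$ by operations whose effect under $\phi$ is known.

\subsection{Katabolism as a conjugation}

The computation in the next proof is a form of the factorization of the
combinatorial $R$-matrix found in ref.~\cite{HKT}.

\begin{lem}\label{lem cat}
For large $M$, a product of the maps $\mathsf s_j$ carries $T^M$ to a tableau
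$T'$ of content $(\mu_{r+1},\dots,\mu_N,\kappa_1+M,\dots,\kappa_r+M)$ with
$T'|_{[N-r]}=\cat(T)$.
\end{lem}
\begin{proof}
For a tabloid $A$ put $\word_j(A)=A_j\cdots A_1A_N\cdots A_{j+1}$. Let $A$
have letters in $[j+1,m]$. Put a large number of letters $j$ at the start of
row $j$, and apply $\mathsf s_j,\dots,\mathsf s_{m-1}$ in this order. Erase
the letters $m$ and add one to the others. Call the result $A'$. We claim
that
\[
\word_{j-1}(A')\equiv\word_j(A).
\]
The lemma follows by using this for $j=r,\dots,1$ in turn, starting from the
letters of $T$ greater than $r$.

The maps $\mathsf s_p$ commute with cyclic rotation of words~\cite{LS}. So we
may assume that the extra letters are put in the top row. The claim is then
$A'_N\cdots A'_1\equiv A_1A_N\cdots A_2$.

Just before $\mathsf s_p$ acts, let row $i$ contain $c_i(p)$ letters $p$ and
$a_i(p)$ letters $p+1$. The latter are those of $A_i$. The map $\mathsf s_p$
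matches each $p+1$, as an opening bracket, with a cyclically later $p$, and
changes all unmatched letters $p$ to $p+1$. Let $v_i(p)$ brackets be open on
entering row $i$, and let $a'_i(p)$ letters $p$ be matched in that row. For
$i\ge2$ we have $c_i(j)=0$ and
\begin{gather*}
a'_i(p)=\min\bigl(c_i(p),v_i(p)\bigr),\\
v_{i-1}(p)=v_i(p)-a'_i(p)+a_i(p),\qquad
c_i(p+1)=c_i(p)-a'_i(p)+a_i(p).
\end{gather*}
In particular $c_i(p)\le|A_i|$ for $i\ge2$. So the letters $p$ of the top row
are numerous enough to close all open brackets, which gives $a'_1(p)=v_1(p)$
and $v_N(p)=a_1(p)$.

Let $V_i$ be the row with $v_i(p)$ letters $p+1$ for each $p$. The displayed
recursion says that Schensted insertion of $A_i$ into the row $V_i$ bumps out
$A'_i$ and leaves $V_{i-1}$. Hence $V_iA_i\equiv A'_iV_{i-1}$ for $i\ge2$.
Since $V_N=A_1$ and $V_1=A'_1$, the claim follows.
\end{proof}

\subsection{Removal of a column from the first block}

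\begin{lem}\label{lem col}
There is a composition $\partial$ of maps $\dt_p$, all with $p>\kappa_r$ and
depending only on $\kappa$ and $M$, with the following properties.
\begin{enumerate}
\item If $U|_{[r]}=Y(\kappa+M\omega_r)$, then $\partial\phi(U)=\phi(U_0)$ for
a tableau $U_0$ with $U_0|_{[r]}=Y(\kappa)$.
\item $\partial\phi(T^M)=\phi(T)$.
\end{enumerate}
\end{lem}
\begin{proof}
By iteration we may take $M=1$. Let $1\le i\le r$, put $p=\kappa_i+1$, and
suppose $U|_{[r]}=Y(\kappa+\omega_i)$. Apply
$\mathsf s_{i-1},\dots,\mathsf s_1$, erase the corner letter $1$, rectify,
and apply $\mathsf s_1,\dots,\mathsf s_{i-1}$. By (B2) and (B3) this
corresponds to $\dt_p$.

After the first conjugation, the content of the subtableau on $[r]$ is a
rearrangement of its shape. The same holds for the evacuation of this
subtableau, whose largest letter therefore occupies the columns $1,\dots,p$.
So the slide removes from the subtableau the bottom cell $(i,p)$ of column
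$p$. Hence the final subtableau is $Y(\kappa+\omega_{i-1})$, and the letters
greater than $r$ undergo one slide into $(i,p)$. Doing this for
$i=r,\dots,1$ defines $\partial$ and proves (1).

If we start from $T^1$, each of these slides shifts row $i$ one step to the
left, since the result of doing so is column-strict. This proves (2).
\end{proof}

\subsection{Proof of the Katabolism Theorem}

\begin{prop}\label{prop par}
If $R$ is dominant and $T$ is $R$-katabolizable, then $\phi(T)$ is
$R$-admissible.
\end{prop}
\begin{proof}
We use induction on $L$; the case $L=1$ is Theorem~\ref{thm res}(2). Let
$\kappa=R_1$ have $r$ parts, put $\widehat R=(R_2,\dots,R_L)$, and take $M$
large. By (K3) and induction, $\phi(\cat(T))$ is $\widehat R$-admissible. By
Lemma~\ref{lem cat}, Theorem~\ref{thm res}(1) and (B3), so is
$\phi(T')=\phi(T^M)$. Call a string of $\phi(T^M)$ \emph{short} if its length
is at most $\kappa_r$, and \emph{long} otherwise. Let the array $z'$ count
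the short strings with label $0$. Then $z'$ satisfies \eqref{ineq} for
$\widehat R$.

We build an auxiliary rigged configuration from the long strings of
$\phi(T^M)$ and their labels. For a large integer $G$, add $G(N-n)_+^2$
strings of length $1$ and label $1$ to the $n$-th partition, for each
$n\ge1$. Take as content $\kappa+M\omega_r$ followed by $GN^2$ ones. The
additions raise each $P^{(n)}_k$ with $k\ge1$ and $n\le N$ by at least $G$,
and there are no strings for $n\ge N$. So for large $G$ this is a rigged
configuration, say $\phi(U)$.

By Theorem~\ref{thm res}(2), $\phi(T^M)$ is $(\kappa+M\omega_r)$-admissible.
This depends only on the long strings, so it holds for $\phi(U)$ too. Hence
$U|_{[r]}=Y(\kappa+M\omega_r)$. By Lemma~\ref{lem col}(1) and
Theorem~\ref{thm res}(2), the array $z''$ counting the zero labels of
$\partial\phi(U)$ satisfies \eqref{ineq} for $(\kappa)$.

By \eqref{new vac}, the maps $\dt_p$ with $p>\kappa_r$ neither select nor
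relabel strings of length at most $\kappa_r$. Their effect on the other
strings depends only on the lengths and labels of those strings. So
$\partial$ acts in the same way on the long strings of $\phi(T^M)$ and of
$\phi(U)$. By Lemma~\ref{lem col}(2), the zero labels of $\phi(T)$ are
counted by $z'+z''$. Each inequality \eqref{ineq} for $R$ is now the sum of
one for $\widehat R$ and $z'$ and one for $(\kappa)$ and $z''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm kat}]
Let $T\in\Kat(\la;\Psi,\mu)$, and let $\CC$ be a family of disjoint cliques.
Complete $\CC$ by singletons to a division of $[N]$ into blocks. This defines
a dominant sequence $R$ with $\Psi\subset\Psi(R)$. By (K2), $T$ is
$R$-katabolizable, so by Proposition~\ref{prop par} the inequalities
\eqref{ineq} for $\CC$ hold. Thus $\phi$ maps $\Kat(\la;\Psi,\mu)$ into
$\RC(\la;\Psi,\mu)$. By (K1) and Theorem~\ref{thm QP} both sets have
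$K^\Psi_{\la\mu}(1)$ elements. Charge is preserved by (B4).
\end{proof}

\section{Littlewood--Richardson tableaux}
\label{sec LR}

We define $\psi_R:\LR(\la;R)\to\RC(\la;R)$ by induction on $L$, the case
$L=0$ being trivial. Now let $\kappa=R_L$ have $r$ parts, and put
$k=\kappa_1$ and $\widehat R=(R_1,\dots,R_{L-1})$. For a rigged configuration
and $n\ge1$ set
\[
d(n)=\max\Bigl(\sum_{C\in\CC}\bigl(|C|-h_\bn(C)\bigr)
 -\sum_{l<k}z^{(n_l)}_l\Bigr).
\]
The maximum is over the positive sequences $\bn$ with $n_k=n$ and the
families $\CC$ of disjoint cliques in the last block. Define $\widehat d(n)$
in the same way, using the other blocks and the sum over $l>k$. Both numbers
are nonnegative, and the rigged configuration is $R$-admissible if and only
if
\begin{equation}\label{split}
z^{(n)}_k\ge d(n)+\widehat d(n)\qquad\text{for all $n\ge1$}.
\end{equation}

Given $T\in\LR(\la;R)$, obtain $\psi_R(T)$ in three steps.
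\begin{enumerate}
\item Replace the subtableau $\widehat T=T|_{[N-r]}$ by
$\phi^{-1}\psi_{\widehat R}(\widehat T)$, which has the same shape. Apply
$\phi$ to the resulting tableau $U$.
\item Complement the labels of all strings of length $l$ with
$\kappa_r\le l<k$.
\item For each $n$, compute $d(n)$ and give the label $0$ to $d(n)$ singular
strings of length $k$ in $\nu^{(n)}$.
\end{enumerate}
For a rectangle $\kappa$, step (2) is void and $d(n)=(r-n)_+$.

\begin{proof}[Proof of Theorem~\ref{thm LR}]
The last block of $U$ rectifies to shape $\kappa$ if and only if
$U^\ev|_{[r]}$ has shape $\kappa$. Apply Theorem~\ref{thm res} to $U$ and to
$U^\ev$, and use (B2) and induction. It follows that step (1) is a bijection
onto the set of $\widehat R$-admissible $(\nu,J)\in\RC(\la;\mu)$ for which
$\theta(\nu,J)$ is $(\kappa)$-admissible.

The first of these conditions involves only lengths $\ge k$, and the second
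only lengths in $[\kappa_r,k]$. So step (2) carries this set bijectively onto
the set $X$ of rigged configurations in which, for all $n$, at least
$\widehat d(n)$ strings of length $k$ in $\nu^{(n)}$ have label $0$ and at
least $d(n)$ are singular. In particular step (3) is defined, and
$|X|=c^R_\la$.

Conversely, take an element of $\RC(\la;R)$. For each $n$, make $d(n)$ of the
strings of length $k$ and label $0$ in $\nu^{(n)}$ singular. By \eqref{split}
this is possible and gives an element of $X$. It does not change $d$, so
step (3) undoes it. We thus have an injection $\RC(\la;R)\to X$. Both sets
have $c^R_\la$ elements by Theorem~\ref{thm QP}. Hence the injection is a
bijection, with inverse step (3).
\end{proof}

\begin{rem}
Composing $\psi_R$ with $\phi^{-1}$ gives an explicit bijection from LR
tableaux to $R$-katabolizable tableaux. At $q=1$ dominance is no restriction.
Twisting the factors of a tensor product of irreducible $GL(n)$-modules by
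suitable powers of the determinant makes any sequence dominant. So every
multiplicity $c^R_\la$ is the number of elements of a set of admissible
rigged configurations.
\end{rem}

\appendix
\section{Proof of Proposition~\ref{prop words}}\label{app}

Put $K=\mu_1$ and $m_k=z^{(0)}_k=m_k(\mu)$. We have $z^{(n)}_k=0$ for
$n\ge N$, and replacing each $n_k$ by $\min(n_k,N)$ does not increase
$h_\bn$. So by Lemma~\ref{lem zero}, admissibility is equivalent to
\eqref{ineq} for all $\bn$ with entries in $[0,N]$. Only such $\bn$ are used
below.

We follow the procedure that defines $\bw$-admissibility. Suppose that it is
working on $w_k$, that all earlier checks have succeeded, and that the words
\eqref{row word} for $1,\dots,i$ have been read. Let $S$ be the current
state. For $i\le p\le N$ define
\[
B(n,p)=\min\Bigl(\sum_{l=k+1}^K\bigl(z^{(n_l)}_l-m_l\bigr)+p
 -\sum_{C\in\CC}\bigl(|C|-h^{\ge k}_\bn(C)\bigr)\Bigr).
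\]
The minimum is over the sequences $(n_k,\dots,n_K)$ with $n_k=n$, and over
the families $\CC$ of disjoint cliques in $[p]$ whose first elements are at
most $i$. In $h^{\ge k}_\bn$ the terms $(n_l-n_{l+1})_+$ with $l<k$ are
omitted. We claim that
\begin{equation}\label{invariant}
S(n,p-i)=\min\bigl(B(n,p),\,B(n,i)+n\bigr)\qquad(i\le p\le N).
\end{equation}

Granting this, at the end of $w_k$ we have
\[
\zeta_n=S(n,0)+z^{(n)}_k-m_k=B(n,i)+z^{(n)}_k-m_k,
\]
a formula which also gives $\zeta_0=\zeta_N=0$. Here $i=\sum_{l\ge k}m_l$.
So the check at $k$ consists of the inequalities \eqref{ineq} in which $\CC$
lies in $[i]$ and $n_l=N$ for $l<k$. The check at $k=1$ is the whole system,
and the proposition follows.

At the start $i=0$, $B(n,p)=p$ and $S(n,p)=\min(p,n)$, so \eqref{invariant}
holds. There are two kinds of step.

\subsection*{Reading the word for $i$}
Fix $n$ and put $t=t(i)$. Let $b(p)$ be the old value of $B(n,p)$. By
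hypothesis the old heights are $F(p)=\min(b(p),b(i-1)+n)$. By
\eqref{height} the new heights are
\[
S(n,p-i)=\begin{cases}F(p)&\text{if $i\le p\le t$,}\\
\min\bigl(F(p-1)+1,\,F(i)+n\bigr)&\text{if $p>t$.}\end{cases}
\]
The newly allowed cliques are $[i,j]$ with $j\le t$, and they have
$h^{\ge k}_\bn=n$. Hence
\[
B(n,p)=\min\bigl(b(p),\,b(i-1)+n+(p-t)_+\bigr).
\]
For $p\le t$ this equals $F(p)$. Since $F(p)\le F(i)+n$ for a height
function, \eqref{invariant} holds. For $p>t$ no old clique contains $p$, so
$b(p)=b(p-1)+1$. Also $F(i)\le F(i-1)+1=b(i-1)+1$. Both sides of
\eqref{invariant} therefore equal $\min(b(p),F(i)+n)$.

\subsection*{Passing from $k$ to $k-1$}
Assume that the check at $k$ succeeds, so that
$\min_n\zeta_n=\zeta_0=0$. Put
\[
A(n',p)=\min_n\bigl(B(n,p)+z^{(n)}_k-m_k+(n'-n)_+\bigr).
\]
In the new function $B'$, the term $(n_{k-1}-n_k)_+$ appears exactly when
some clique contains $i+1$. The families inside $[i]$ give the minimum
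$p-i+\min_n\zeta_n=p-i$. Hence
\[
B'(n',p)=\min\bigl(p-i,\,A(n',p)\bigr),\qquad B'(n',i)=0 .
\]
By Definition-Proposition~\ref{def Gamma} and \eqref{invariant}, the new
state $S'$ has
\[
S'(n',p-i)=\min\Bigl(A(n',p),\ \min_n\bigl(\zeta_n+\max(n,n')\bigr)\Bigr)
=\min\bigl(A(n',p),n'\bigr).
\]
This is at most $p-i$, being a value of a rank function. So it equals
$\min(B'(n',p),n')$, which is \eqref{invariant}. \qed

\end{document}
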